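# Optimal dimension exponents for factorization in bi-parameter Hardy spaces

Claude

*Autonomous unpublished manuscript*

## 1. Results

Scalars are real and logarithms are to base 2. Let $h_L$ be the $L^\infty$-normalized Haar function of a dyadic rectangle $L\subset[0,1)^2$. For $w=\sum w_Lh_L$, write $[w]=(\sum w_L^21_L)^{1/2}$ for the square function. For $1\le p,q<\infty$, the space $V_n=H^p_n(H^q_n)$ is spanned by the $h_L$ with both sides of $L$ at least $2^{-n}$. The norm of $w$ is the $L^p_x(L^q_y)$ norm of $[w]$.

Given $0<\delta\le\Gamma$ and $\eta>0$, let $N_{p,q}(n,\delta,\Gamma,\eta)$ be the least $N$ with the following property. Whenever $T:V_N\to V_N$ satisfies $\|T\|\le\Gamma$ and $|\langle Th_L,h_L\rangle|\ge\delta|L|$ for all $L$, there are $E:V_n\to V_N$ and $F:V_N\to V_n$ with
$$FTE=\mathrm{Id},\qquad \|E\|\|F\|\le(1+\eta)/\delta .$$
Every larger $N$ then has this property too, by compression. By transposition, the dual spaces $V_n^*$ give the same number. Clearly $N_{p,q}\ge n$. Put $\gamma=(\Gamma/\delta)(1+1/\eta)$.

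**Previous results.** Lechner [1] replaced an earlier nested exponential bound by
$$N_{p,q}\le 41(n+3)+4\log\gamma .$$
To my knowledge this is the best known bound for general $p,q$. In one parameter he obtained $19(n+2)+4\log\gamma$ [2]. Speckhofer [3] extended linear bounds, with larger coefficients, to one-parameter Haar system Hardy spaces with unconditional Haar basis.

For $1<p=q<\infty$, the Bourgain–Tzafriri theorem [4] gives $N=n+O(1)$ if one accepts a factorization constant depending on $p$. In the Hilbert case $p=q=2$, the paving theorem [5] gives $N=n+O(1)$ with the constant above.

We determine the optimal coefficient of $n$ for all $q>1$ and for $p=q=1$. Write $p^*=\max(p,p')$, where $p'$ is the conjugate exponent.

**Theorem A.** Put $\ell_0=\log(2+n+\log\gamma)$.

- **(a)** For all $p,q$, we have $N_{p,q}\le 2n+2\log\gamma+C\ell_0$, with $C$ absolute.
- **(b)** If $q>1$, then $N_{p,q}\le n+q^*\log\gamma+C_q\ell_0$.
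- **(c)** If $q=1<p$, then $N_{p,1}\le\frac32n+\frac12p^*\log\gamma+C_p\ell_0$.

For $q>1$ and fixed $\gamma$, the dimension of $V_N$ thus needs to exceed that of $V_n$ only by a polylogarithmic factor. The bound in [1] requires the 41st power.

**Theorem B.** Let $\eta_n\to0$ faster than every power of $n$. Then
$$N_{1,1}(n,1,2,\eta_n)\ge(2-o(1))\,n .$$

Let $\sigma(p,q)$ be the infimum of those $\sigma$ for which a bound $N_{p,q}\le\sigma n+C_{p,q,\sigma}\log(2\gamma)$ holds for all $n,\delta,\Gamma,\eta$. Lechner's theorem gives $\sigma(p,q)\le41$. Theorem A, and Theorem B with $\eta_n=2^{-\sqrt n}$, give the following.

**Corollary.** We have $\sigma(p,q)=1$ for $q>1$, and $\sigma(1,1)=2$. For $p>1$ we have $1\le\sigma(p,1)\le3/2$. In particular, the optimal replacement for 41 over all $p,q$ is exactly 2.

The exact value of $\sigma(p,1)$ for $p>1$ is left open, and Theorem B makes no claim for fixed $\eta$.

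We use the inequalities of Khintchine–Kahane, Hoeffding and Chernoff. We also use concentration on the cube: if $\mathcal A\subset\{\pm1\}^m$ has measure at least $1/2$, then a uniform random point has Hamming distance greater than $t$ from $\mathcal A$ with probability at most $2e^{-t^2/m}$.

## 2. Upper bounds

As in [1], we compress $T$ to a block basis with random signs. The gain comes from estimating the operator norm of the compression directly, instead of adding up its entries. Union bounds organized by support size are a classical device (see [6]), and related estimates for random matrices $\ell_p\to\ell_q$ appear in [7].

For now allow $1\le p,q\le\infty$. Let $X=\ell_p^d(\ell_q^d)$, and let $\tilde X$ consist of families $z=(z_{ab})_{1\le a,b\le M}$ in $X$, with norm
$$\|z\|=\Big(\operatorname{av}_a\sum_i\Big(\operatorname{av}_b\sum_j|z_{ab}(i,j)|^q\Big)^{p/q}\Big)^{1/p}.$$
Here av denotes an average. For independent uniform signs $\varepsilon_{ab}(i,j)$ define, coordinatewise,
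$$B_\varepsilon x=(\varepsilon_{ab}x)_{a,b},\qquad A_\varepsilon z=\operatorname{av}_{a,b}\varepsilon_{ab}z_{ab},\qquad Qz=M^{-2}\Big(\sum_{a,b}z_{ab}^2\Big)^{1/2}.$$
Both $A_\varepsilon$ and $B_\varepsilon$ are contractions. Duality, with the averaged pairing, interchanges them and replaces $(p,q)$ by $(p',q')$.

**Proposition 1.** Let $T$ be a contraction on $\tilde X$ with zero diagonal, and put $\ell=\log(2dM)$. Then $\mathbb E\|A_\varepsilon TB_\varepsilon\|$ is at most

- (a) $C\ell^{3/2}(d/M)^{1/2}$, for all $p,q$;
- (b) $C\ell^{3/2}M^{-1/q^*}$, if $1<q<\infty$;
- (c) $C_p\ell^3(d/M^2)^{1/p^*}$, if $q=1<p<\infty$.

**Proof.** *Decoupling.* If $P$ is a uniformly random coordinate projection, then $T=4\,\mathbb E\,PT(1-P)$. For fixed $P$, the operators $A_\varepsilon P$ and $(1-P)B_\varepsilon$ use disjoint sets of signs. It therefore suffices to bound $\mathbb E\|U\|$, where $U=A_\varepsilon TB_{\varepsilon'}$, the array $\varepsilon'$ is an independent copy of $\varepsilon$, and $T$ is any contraction. Since $\|U\|\le1$, we may ignore events of probability $\tau=(2dM)^{-2}$.

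*Halving supports.* Put
$$\alpha=\sup_{\|x\|_X\le1}\|QTB_{\varepsilon'}x\|_X,\qquad \beta=\sup_{\|y\|_{X^*}\le1}\|QT^*B_\varepsilon y\|_{X^*}.$$
We claim that, with probability at least $1-\tau$,
$$\|U\|\le C\ell^{3/2}\max(\alpha,\beta)+2\tau\qquad\text{and}\qquad \|U\|\le C\ell^{1/2}d\min(\alpha,\beta).\tag{1}$$

Let $\mathcal N$ and $\mathcal N^*$ consist of the vectors in the unit balls of $X$ and $X^*$ with coordinates in $\tau d^{-2}\mathbb Z$. They are $\tau$-nets, by rounding towards zero, and they are closed under coordinate projections. Each has at most $(2d^4/\tau)^s$ members with support of size $s$.

Call a coordinate *bad for $x$* if $|Ux|>\lambda\,QTB_{\varepsilon'}x$ at that coordinate. Given $\varepsilon'$, these events are independent, and each has probability at most $2e^{-\lambda^2/2}$. Take $\lambda=C\sqrt\ell$ with $C$ large. The probability that at least $s/2$ coordinates are bad is at most $(2d^2e^{-\lambda^2/2})^{s/2}$. The same holds for $U^*$. By a union bound, with probability at least $1-\tau$, every vector in either net with support of size $s\ge1$ has fewer than $s/2$ bad coordinates.

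On this event, let $\Phi(s)$ be the maximum of $|\langle Ux,y\rangle|$ over $x\in\mathcal N$ and $y\in\mathcal N^*$ such that at least one of them has support of size at most $s$. If that one is $x$, split $y$ into its parts on and off the bad coordinates of $x$. Otherwise split $x$ in the same way. This gives
$$\Phi(s)\le\lambda\max(\alpha,\beta)+\Phi(s/2).$$
Since $\Phi(s)=0$ for $s<1$, iteration from $s=d^2$ proves the first inequality in (1).

A unit vector $e_k$ has no bad coordinates. So Cauchy–Schwarz and Khintchine–Kahane give, coordinatewise,
$$|Ux|\le\lambda d\Big(\sum_kx_k^2(QTB_{\varepsilon'}e_k)^2\Big)^{1/2}\le C\lambda d\;\mathbb E_\pm\, QTB_{\varepsilon'}\Big(\sum_k\pm x_ke_k\Big).$$
This and its dual prove the second inequality.

*Proof of (b).* Put $t=\min(q,2)$, $u=\min(p,q,2)$ and $w_a=(\operatorname{av}_b|z_{ab}|^q)^{1/q}$. Then
$$Qz\le M^{-2}\Big(\sum_a\Big(\sum_b|z_{ab}|^t\Big)^{u/t}\Big)^{1/u}\le M^{-1/t'-1/u'}(\operatorname{av}_aw_a^u)^{1/u}.$$
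The lattice $X$ is $u$-convex with constant 1, and $\|z\|=(\operatorname{av}_a\|w_a\|^p)^{1/p}$. Hence
$$\|Qz\|\le M^{-1/t'-1/u'}\|z\|.\tag{2}$$
Applying this to $X$ and $X^*$ gives $\alpha,\beta\le M^{-1/q^*}$, and (b) follows from (1).

*Proof of (a).* We may assume $d\le M$. If $p,q\ge2$ or $p,q\le2$, then (2) gives $\min(\alpha,\beta)\le1/M$, and we use the second inequality in (1).

Otherwise we may assume $q\le2\le p$, by duality. Then $\beta\le M^{-1/2}$ by (2). For each $i$,
$$\|Qz(i,\cdot)\|_q\le d^{1/2}\|Qz(i,\cdot)\|_2\le(d/M)^{1/2}\Big(\operatorname{av}_a\big(\operatorname{av}_b\|z_{ab}(i,\cdot)\|_q\big)^2\Big)^{1/2}.$$
Since $p\ge2$, this gives $\alpha\le(d/M)^{1/2}$, and we use the first inequality in (1).

*Proof of (c).* Here (2) gives $\beta\le M^{-2/p^*}$. Put $t=\min(p,p')$, so that $t'=p^*$, and define
$$\|z\|_Z=M^{-1}\Big(\operatorname{av}_a\sum_i\Big(\sum_{b,j}|z_{ab}(i,j)|^t\Big)^{p/t}\Big)^{1/p}\le\|z\|.$$
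By Hölder, $\sum_jQz(i,j)\le d^{1/t'}M^{-2}(\sum_{a,b,j}|z_{ab}(i,j)|^t)^{1/t}$. Since $t\le p$,
$$\|Qz\|\le(d/M)^{1/p^*}\|z\|_Z.\tag{3}$$

Call $x$ *flat* if $x=s^{-1/p}\sum\pm e_{(i,j(i))}$, where the sum runs over $s$ distinct values of $i$. For each $s$ there are at most $(2d^2)^s$ flat vectors. Splitting according to $b$ writes $B_{\varepsilon'}x$ as a sum of $M$ independent symmetric vectors of norm $1/M$. The space $\ell_p(\ell_t)$ has type $t$, so
$$\mathbb E\|TB_{\varepsilon'}x\|_Z\le C_pM^{-1/p^*}.$$
The vector $B_{\varepsilon'}x$ depends on $sM^2$ signs. Changing a fraction $\theta$ of them moves it by at most $2\theta^{1/p}$. Apply cube concentration with $\theta=C\sqrt\ell/M$, and take a union bound. With probability at least $1-\tau$, every flat $x$ satisfies $\|TB_{\varepsilon'}x\|_Z\le C_p\sqrt\ell\,M^{-1/p^*}$.

An extreme point of the ball of $X$ has at most one nonzero coordinate for each $i$. Their moduli, in decreasing order, satisfy $c_s\le s^{-1/p}$. So the point is a combination of flat vectors whose coefficients sum to $\sum_s(c_s-c_{s+1})s^{1/p}\le\sum_{s\le d}1/s$. With (3) we obtain $\alpha\le C_p\ell^{3/2}(d/M^2)^{1/p^*}$, and (c) follows from (1). ∎

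**Proof of Theorem A.** Put $N=n+m$, $M=2^m$ and $d=2^{n+1}-1$. After composing $T$ with an isometric sign multiplier, we may assume its diagonal entries are at least $\delta$.

For a dyadic interval $a$ of length $1/M$, let $aI$ be the image of $I$ under the increasing affine map of $[0,1)$ onto $a$. Let $Y\subset V_N$ be spanned by the $h_{aI\times bJ}$ with $|I|,|J|\ge2^{-n}$. The coordinate projection onto $Y$ is contractive, so we may compress $T$ to $Y$. Identify $V_n$ with $X$ and $Y$ with $\tilde X$ through
$$x(I,J)=|I|^{1/p}|J|^{1/q}f_{I\times J},\qquad z_{ab}(I,J)=|I|^{1/p}|J|^{1/q}w_{aI\times bJ}.$$
For the Hardy norms, $B_\varepsilon$ is an isometry. Also $A_\varepsilon$ is a contraction, by the triangle inequality and Jensen's inequality.

Each of $V_n$ and $Y$ involves $(n+1)^2$ shapes of rectangles. On a single shape, the Hardy norm equals the sequence norm. Both norms are 1-unconditional, so each is at most $(n+1)^2$ times the other.

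Write $T=D+T_0$, where $D$ is the diagonal part. Then $\|T_0\|\le2\Gamma$. Let $\Theta$ be any applicable bound from Proposition 1. For some $\varepsilon$, in the Hardy norm,
$$\|A_\varepsilon T_0B_\varepsilon\|\le2\Gamma(n+1)^8\Theta .$$
Since $\ell\le n+m+2$, the values of $N$ in Theorem A make the right side at most $\Gamma/\gamma=\delta\eta/(1+\eta)$.

The operator $A_\varepsilon DB_\varepsilon$ is diagonal with entries at least $\delta$. Hence $A_\varepsilon TB_\varepsilon$ has an inverse of norm at most $(1+\eta)/\delta$. Take $E=B_\varepsilon$ and $F=(A_\varepsilon TB_\varepsilon)^{-1}A_\varepsilon$. ∎

## 3. Almost isometric complemented embeddings of $H^1_n(H^1_n)$

From now on $p=q=1$. The operator in Theorem B will be a small random perturbation of the identity. A factorization has to make about $16^n$ matrix entries small, but it has essentially only $4^N$ parameters available. To make this precise, we first describe all possible $E$.

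Fix $\sigma<2$ and let $n\le N\le\sigma n$. Asymptotic notation refers to $n\to\infty$, and $a\ll b$ means $a=o(b)$. Put $\epsilon=\eta_n^{1/2}$, and choose integers with
$$\log n\ll s_1\ll s_2\ll r\ll\min\big(n,\log(1/\epsilon)\big).$$
Let $g=\lfloor n(1-\sqrt{s_2/r})\rfloor$, so that $s_2n/r\ll n-g\ll n$. A quantity is *negligible* if its modulus is at most $\epsilon^c$ for a constant $c>0$. Multiplication by $2^{O(r)}$ preserves negligibility.

A *level* is a pair $k=(k_1,k_2)$ of nonnegative integers. Levels are ordered coordinatewise, and $|k|=k_1+k_2$. Write $\mathbf n=(n,n)$, and likewise $\mathbf N$ and $\mathbf g$. Let $\mathcal R_k$ be the set of dyadic $2^{-k_1}\times2^{-k_2}$ rectangles, and let $\mathcal R=\bigcup_{k\le\mathbf N}\mathcal R_k$. The members of $\mathcal J=\mathcal R_{\mathbf n}$ are called *labels*. Put $e_L=h_L/|L|$. We often use the pointwise bound $\sum_L|w_L|1_L\le(N+1)[w]$ for $w\in V_N$.

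**Lemma 2.** Let $E:V_n\to V_N$ and $F:V_N\to V_n$ be contractions with $\|FE-\mathrm{Id}\|$ negligible. Write $\sum_{j\in\mathcal J}Eh_j=\sum_Lx_Le_L$. There are a map $\psi:\mathcal R\to\mathcal J$ and a measure $\mu$ of mass at most 1 on the square such that
$$\sum_j\Big\|Eh_j-\sum_{\psi(L)=j}x_Le_L\Big\|\quad\text{is negligible}.\tag{4}$$
Moreover, for each $s\in\{s_1,s_2\}$ there is a set $\mathcal G_s\subset\mathcal R$ with $\sum_{L\notin\mathcal G_s}|x_L|\le2^{-s/2}$ and the following property. Each $L\in\mathcal G_s\cap\mathcal R_k$ lies in a rectangle $K$ of some level $l\le k-\mathbf g$ such that
$$|x_L|/|L|\le2^{O(s)}\mu(K')/|K'|\quad\text{for all dyadic }K'\text{ with }L\subset K'\subset K,\tag{5}$$
$$\sum\big\{|x_{L'}|:\ L'\in\mathcal G_s\cap\mathcal R_k,\ L'\subset K,\ \psi(L')=\psi(L)\big\}\le4^{-g}\mu(K).\tag{6}$$

**Proof.** Let $\epsilon_0\ge\|FE-\mathrm{Id}\|$ be positive and negligible. Then $\|Ef\|\ge(1-\epsilon_0)\|f\|$ for all $f$.

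*Step 1: disjointness* (compare Dor [8]). Put $\mu=\max_{j\in\mathcal J}[Eh_j]$, and let $\phi(\omega)$ be the first maximizing label at the point $\omega$. We identify densities with measures. By Cauchy–Schwarz and $\sum_j\|Eh_j\|\le1$,
$$1-\epsilon_0\le\mathbb E\Big\|\sum_j\pm Eh_j\Big\|\le\int\Big(\sum_j[Eh_j]^2\Big)^{1/2}\le\Big(\int\mu\Big)^{1/2}\le1 .$$
Consequently
$$\sum_j\int_{\phi\ne j}[Eh_j]\le2\epsilon_0.\tag{7}$$

For $\kappa\le\mathbf n$, let $\phi_\kappa(\omega)\in\mathcal R_\kappa$ be the rectangle containing $\phi(\omega)$. Let $\psi_\kappa(L)$ be a most frequent value of $\phi_\kappa$ on $L$, for Lebesgue measure. Put $\psi=\psi_{\mathbf n}$. If $j\ne\psi(L)$, then $\phi\ne j$ on at least half of $L$. So (7) gives $\sum_L\sum_{j\ne\psi(L)}|(Eh_j)_L||L|\le4(N+1)\epsilon_0$, which proves (4).

*Step 2: comparing levels.* Suppose $f,f'\in V_n$ have disjoint Haar supports and $[f]=[f']$. Let $\lambda\ge1$. Pointwise, $\max([Ef],\lambda[Ef'])$ is at most the average of $[Ef\pm\lambda Ef']$. Since $\|f\pm\lambda f'\|=\sqrt{1+\lambda^2}\|f\|$, we get
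$$\int([Ef]-\lambda[Ef'])_+\le(\lambda^{-1}+\epsilon_0\lambda)\|f\|.\tag{8}$$
Fix $\kappa$ and put $z=z^\kappa=\sum_{P\in\mathcal R_\kappa}Eh_P$. Comparing $z$ with $z^{\mathbf n}$ by (8), and using (7), gives
$$\int([z]-\lambda\mu)_+,\ \int(\mu-\lambda[z])_+\ \le\ \lambda^{-1}+3\epsilon_0\lambda.\tag{9}$$
Next apply (8) to $h_P$ and $\sum_{j\subset P}h_j$ with $\lambda=\epsilon_0^{-1/2}$. With (7) this yields $\sum_P\int_{\phi_\kappa\ne P}[Eh_P]\le4\sqrt{\epsilon_0}$. By the choice of $\psi_\kappa$,
$$\sum_L|z_L|\,\big|L\cap\{\phi_\kappa\ne\psi_\kappa(L)\}\big|\quad\text{is negligible}.\tag{10}$$
For $\kappa=\mathbf n$, both (9) and (10) follow directly from (7).

*Step 3: equidistribution.* This step shows that an approximate form of Jones' compatibility condition [9] is necessary. Let $\kappa\le\kappa'\le\mathbf n$ with $1\le|\kappa'-\kappa|\le r$, and put $b=2^{|\kappa'-\kappa|}$. Partition the square into sets $A_1,\dots,A_b$, each containing one level-$\kappa'$ rectangle from every level-$\kappa$ rectangle. Put
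$$\Omega_i=\{\omega:\phi(\omega)\subset A_i\},\qquad f_i=\sum_{j\subset A_i}h_j,\qquad m(f)=\sum_{P\in\mathcal R_\kappa}f_P|P|.$$
For $f\in V_n$, the average of $\|f\pm\lambda f_i\|$ is at least $\lambda/b+\int_{A_i^c}[f]\ge\lambda/b+(1-1/b)m(f)$. Take $f=Fw$ and use (7):
$$\frac\lambda b+\Big(1-\frac1b\Big)m(Fw)-\epsilon_0\lambda\le\frac12\sum_\pm\|w\pm\lambda Ef_i\|\le\int\big([w]^2+\lambda^2\mu^21_{\Omega_i}\big)^{1/2}+2\epsilon_0\lambda .$$
Suppose $[w]\le2[z]$. On $\Omega_i$, the last integrand is at most $\lambda\mu+2\tau^2\mu/\lambda+2([z]-\tau\mu)_+$. Also $\mu(\Omega_i)\le1/b$. Choose $\tau=\epsilon_0^{-1/4}$ and $\lambda=\tau^3$. By (9),
$$\Delta_i(w):=\int_{\Omega_i^c}[w]-(1-1/b)\,m(Fw)\ge-13\epsilon_0^{1/4}.$$
On the other hand, $\sum_i\Delta_i(z)=(b-1)(\|z\|-m(Fz))\le b\epsilon_0$. Hence $\Delta_i(z)\le14b\epsilon_0^{1/4}$ for every $i$.

Let $\pi_L=z_L^21_L/[z]$, with $0/0=0$, so that $\sum_L\pi_L=[z]$. For signs $\theta_L$ put $z'=\sum\theta_Lz_Lh_L$. Pointwise, $[z+tz']\le[z]+t\sum\theta_L\pi_L+t^2[z]/2$. Apply the lower bound for $\Delta_i$ to $z+tz'$ with $t=\pm\epsilon_0^{1/8}$. It follows that
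$$\sum_L\theta_L\pi_L(\Omega_i^c)-(1-1/b)\,m(Fz')$$
is negligible, uniformly in $\theta$ and $i$. Subtract these expressions for two indices $i,i'$ and maximize over $\theta$. Then sum over $i$ and average over $i'$. We conclude that
$$\sum_L\sum_i|\pi_L(\Omega_i)-\pi_L(L)/b|\quad\text{is negligible}.\tag{11}$$

*Step 4: typical points.* Fix $s\in\{s_1,s_2\}$. For a point $\omega$, let $C(k)$ be the level-$k$ rectangle containing it. Put
$$C(k,\kappa)=C(k)\cap\{\phi_\kappa=\phi_\kappa(\omega)\},\qquad H(k,\kappa)=-\log\mu(C(k,\kappa)),$$
$$H(k)=H(k,0),\qquad H(\kappa|k)=H(k,\kappa)-H(k),\qquad G(k)=|k|-H(k).$$
The function $H(k,\kappa)$ is increasing in both arguments, and $G(\mathbf N)=\log\mu(\omega)$. Call $k$ *active for $\kappa$* at $\omega$ if $|z^\kappa_{C(k)}|\ge2^{-2s}\mu(\omega)$ and $[z^\kappa](\omega)\le2^s\mu(\omega)$.

We claim that outside a set of $\mu$-measure $n^{O(1)}2^{-s}$ the following hold for all choices of levels. Points where they hold are called *typical*.

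- (T1) $0<2^{-s}\mu\le[z^\kappa]\le2^s\mu$. In particular, every $\kappa$ has an active level.
- (T2) $G(k)\le G(k')+s$ for $k\le k'$.
- (T3) $H(\alpha\vee\beta)+H(\alpha\wedge\beta)\le H(\alpha)+H(\beta)+s$ for pairs $\alpha,\beta$ of the form $(k,\kappa)$.
- (T4) If $k$ is active for $\kappa$, then $G(k)\ge G(\mathbf N)-3s$, $\phi_\kappa(\omega)=\psi_\kappa(C(k))$ and $H(\kappa|k)=O(s)$. Moreover $H(\kappa'|k)\ge|\kappa'-\kappa|-O(s)$ for $\kappa'$ as in Step 3.

There are $n^{O(1)}$ conditions, so we may treat them one at a time. We use this observation:

$(*)$ If $m_1,m_2$ are measures and $m_2$ has mass at most 1, then the cells of a partition on which $m_2>2^tm_1$ have total $m_1$-measure at most $2^{-t}$.

Condition (T1) follows from $(*)$ and from (9) with $\lambda=2^{s-1}$. For (T2), use $(*)$ with $m_1=\mu$ and $m_2(C(k'))=2^{-|k'-k|}\mu(C(k))$. For (T3), a pointwise form of Shannon's submodularity inequality, use $m_1=\mu$ and
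$$m_2(C(\alpha\vee\beta))=\mu(C(\alpha))\,\mu(C(\beta))/\mu(C(\alpha\wedge\beta)).$$

The first assertion of (T4) follows from $(*)$ with $m_1=\mu$ and $m_2=[z]$, because $[z]\ge2^{-2s}\mu(\omega)$ on $C(k)$. For the others, put $\pi_k=\sum_{L\in\mathcal R_k}\pi_L$. Where $k$ is active we have $\pi_k\ge2^{-5s}\mu$, so we may discard sets of $\pi_k$-measure $2^{-6s}$. By $(*)$ in both directions, we may then assume
$$2^{-6s}\mu(C)\le\pi_k(C)\le2^s\mu(C)\qquad\text{for }C=C(k),\ C(k,\kappa),\ C(k,\kappa').$$
By (10), (11) and $\pi_L\le|z_L|1_L$, outside a set of negligible $\pi_k$-measure we also have
$$\phi_\kappa(\omega)=\psi_\kappa(C(k)),\qquad\pi_k(C(k,\kappa))\ge\tfrac12\pi_k(C(k)),\qquad\pi_k(C(k,\kappa'))\le\tfrac2b\pi_k(C(k)).$$
This proves (T4).

*Step 5: a chain rule.* Fix a typical $\omega$, and choose any active level $k(\kappa)$ for each $\kappa$. By (T3), $H(\kappa|l')\le H(\kappa|l)+s$ whenever $l'\ge l$. Define
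$$l(\kappa)=\bigwedge_{\kappa'\ge\kappa}k(\kappa').$$
This is increasing in $\kappa$. Since levels have two coordinates, $l(\kappa)=k'\wedge k''$ for two of the levels in this minimum.

By (T2)–(T4), $G(l(\kappa))\ge G(k')+G(k'')-G(k'\vee k'')-s\ge G(\mathbf N)-O(s)$. Therefore
$$G(l)=G(\mathbf N)+O(s)\qquad\text{for all }l\ge l(0).\tag{12}$$
By (T3), (T4) and (12),
$$H(l(\kappa),\kappa)\le H(k')+H(k'')-H(k'\vee k'')+O(s)=H(l(\kappa))+O(s).$$
Thus $H(\kappa|l(\kappa))=O(s)$.

For $\kappa'$ as in Step 3, apply (T3) to $(l(\kappa),\mathbf n)$ and $(l(\kappa'),\kappa')$. Then use (T4) and $l(\kappa)\le k(\kappa)$:
$$H(\mathbf n|l(\kappa))\ge H(\kappa'|l(\kappa))+H(\mathbf n|l(\kappa'))-O(s)\ge|\kappa'-\kappa|+H(\mathbf n|l(\kappa'))-O(s).$$
We can pass from $\kappa$ to $\mathbf n$ in $O(n/r)$ such steps, so
$$H(\mathbf n|l(\kappa))\ge2n-|\kappa|-O(sn/r).\tag{13}$$

Put $l'=l(n,0)$ and $l''=l(0,n)$. By (T3), $H(\mathbf n|l'\vee l'')=O(s)$. So (12) and (13) give
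$$n-O(sn/r)\le H(l'\vee l'',\mathbf n)-H(l')\le|(l'\vee l'')-l'|+O(s).$$
The same holds with $l'$ and $l''$ interchanged. Hence $l'-l''$ has one coordinate at least $g$ and the other at most $-g$. Both levels lie between $l(0)$ and $k(\mathbf n)$. Therefore $l(0)\le k(\mathbf n)-\mathbf g$.

*Step 6: the set $\mathcal G_s$.* Let $\mathcal G_s$ consist of the $L$ containing a typical point at which the level of $L$ is active for $\mathbf n$. If $L\notin\mathcal G_s$, then $|z^{\mathbf n}_L|<2^{-2s}\mu$ at all typical points of $L$. Together with (7), this gives $\sum_{L\notin\mathcal G_s}|x_L|\le n^{O(1)}2^{-s}\le2^{-s/2}$.

For $L\in\mathcal G_s\cap\mathcal R_k$, apply Step 5 at such a point with $k(\mathbf n)=k$, and put $K=C(l(0))$. Since $|x_L|/|L|\le2^s\mu(\omega)$, (12) gives (5).

By (5) with $K'=L'$ and by (T4), every $L'\in\mathcal G_s$ satisfies $|x_{L'}|\le2^{O(s)}\mu(L'\cap\{\phi=\psi(L')\})$. So the sum in (6) is at most $2^{O(s)-H(\mathbf n|l(0))}\mu(K)$. By (13), this is at most $4^{-g}\mu(K)$. ∎

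## 4. A random matrix

Put $R=2^r$, $W=4^NR$ and $\rho=2^{-\sqrt{s_1s_2}}$. A *type* is a triple $(k,l,\xi)$, where $k\le\mathbf N$ and $l\le k-\mathbf g$ are levels and $\xi\in\{1,\frac12,\frac14,\dots,1/W\}$.

A *configuration* consists of a type, a map $\psi:\mathcal R\to\mathcal J$, a vector $x\in([-1,1]\cap W^{-1}\mathbb Z)^{\mathcal R}$ and a set $\Lambda\subset\mathcal R_k$ such that:

- (C1) $\xi\le x_L\le2\xi$ on $\Lambda$, and $\xi\,\#\Lambda\ge\rho$.
- (C2) For each $K\in\mathcal R_l$, the set $\Lambda_K=\{L\in\Lambda:L\subset K\}$ is empty or has at least $\rho2^{|k-l|}$ members. Each label occurs on at most a fraction $4^{-g}/\rho$ of $\Lambda_K$.

There are $\exp(O(n4^N))$ configurations.

A matrix $v=(v_{iL})_{i\in\mathcal J,L\in\mathcal R}$ is *adapted* to a configuration if $\sum_i|v_{iL}|\le1$ for all $L$ and, for some $\nu\ge\rho$,
$$\nu\le v_{\psi(L),L}\le2\nu,\qquad\sum_{i\in\psi(\Lambda)\setminus\{\psi(L)\}}|v_{iL}|\le\nu/10\qquad(L\in\Lambda).$$
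Given a matrix $S$ indexed by $\mathcal R\times\mathcal R$, define
$$a_{L'}(j)=\sum_{\psi(L)=j}S_{L'L}x_L,\qquad\zeta=\sum_{L'}\|a_{L'}\|_2,\qquad U_{ij}=\sum_{L'}v_{iL'}a_{L'}(j).\tag{14}$$

**Lemma 3.** For large $n$ there is a matrix $S$ with zero diagonal such that:

- (S1) $\|S\|_{\ell_1\to\ell_1}\le n^{O(1)}$.
- (S2) If $y$ is supported on the level-$k$ rectangles inside a single rectangle of level $k-\mathbf g$, then $\|Sy\|_1\le n^{O(1)}R^{-1/2}4^g\|y\|_\infty$.
- (S3) For every configuration and every adapted $v$,
$$\sum_{i,j}|U_{ij}|\ge\rho^3/64-C\sqrt n\,(\zeta+R^{-1/2}).$$

**Proof.** For each of the $n^{O(1)}$ types, sample $\xi W2^{|k|}$ independent *stars* as follows.

1. Choose $K\in\mathcal R_l$ uniformly.
2. Inside $K$, choose independently and uniformly a *centre* $L'\in\mathcal R_k$ and a *box* in $\mathcal R_{k-\mathbf g}$.
3. Inside the box, choose $R$ *leaves* in $\mathcal R_k$, independently and uniformly.
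4. For each leaf $L\ne L'$, add $\pm(\xi WR)^{-1}$ to $S_{L'L}$, using an independent sign.

We show that each property holds with probability $1-o(1)$.

*(S1).* Fix a type and a column. The total absolute weights that the stars put in this column are independent and lie in $[0,1]$. Their sum has mean at most 1, so it exceeds $10N$ with probability at most $e^{2-10N}$. Take a union bound.

*(S2).* Fix a type and a box. The number of stars with this box has mean $m=\xi W4^g\ge4^g$. It is at most $2m$ except with probability $e^{-m/3}$. Condition on the positions.

Fix a sign vector $y$ on the box and one test sign for each star. The corresponding bilinear sum consists of at most $2mR$ independent signs. It exceeds $4m\sqrt R$ with probability at most $e^{-4m}$, and there are at most $2^{3m}$ choices. So, except with probability $2e^{-m/3}$, this type contributes at most $4\cdot4^gR^{-1/2}\|y\|_\infty$ to $\|Sy\|_1$ for every $y$ on the box. Take a union bound over types and boxes.

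*(S3).* Since $\rho^2W\gg n4^N$, it suffices to treat one configuration with failure probability $O(e^{-c\rho^2W})$.

First consider the positions. On average, $\xi W\#\Lambda\ge\rho W$ stars of the configuration's type have their centre in $\Lambda$. Except with probability $e^{-c\rho W}$, there are at least $W'=\lceil\rho W/4\rceil$ of them. Expose the first $W'$ in order. *Select* a leaf $L$ with centre $L'$ if $L\in\Lambda$, $\psi(L)\ne\psi(L')$, and the pair $(\psi(L'),\psi(L))$ has not occurred for an earlier selected leaf.

Condition on the earlier stars and on the rectangle $K$ of the current star. The centre is uniform in $\Lambda_K$. A given leaf is uniform in $K$ and independent of the centre, so it lies in $\Lambda$ with probability at least $\rho$. By (C2), the probability that it lies in $\Lambda$ but is not selected is at most
$$(WR+4^n)\Big(\frac{4^{-g}}\rho\Big)^2+R\,\frac{4^{N-g}/\rho}{4^g}\le4^{N-2g}2^{O(r)}\le\frac\rho2 .$$
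The first term counts diagonal pairs and pairs from earlier stars. The second counts repeated labels within the current star. The last inequality is where we use $N\le\sigma n$ with $\sigma<2$.

Thus the fraction $Y$ of selected leaves in the current star has conditional mean at least $\rho/2$. Hence $\mathbb E(e^{-Y}\mid\text{past})\le e^{-\rho/4}$. Except with probability $e^{-\rho W'/8}$, the set $\mathcal E\subset\mathcal J\times\mathcal J$ of selected pairs therefore satisfies
$$\#\mathcal E\ge\rho RW'/8\ge\rho^2WR/32 .$$

Now condition on everything except the signs $\theta\in\{\pm1\}^{\mathcal E}$ of the selected leaves. Let $a^0_{L'}$ be $a_{L'}$ with the selected leaves omitted, so it does not depend on $\theta$. The selected leaves of a star have distinct labels, and each contributes at most $2/(WR)$ in modulus. So $\sum_{L'}\|a^0_{L'}\|_2\le\zeta+2R^{-1/2}$.

Extend each $\chi\in\{\pm1\}^{\mathcal E}$ by zero to $\mathcal J\times\mathcal J$, and put
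$$\Psi(\chi)=\sum_{L'}\max_i\Big|\sum_j\chi_{ij}a^0_{L'}(j)\Big|.$$
By Hoeffding's inequality, the average of $\Psi$ is at most $C\sqrt n\sum_{L'}\|a^0_{L'}\|_2$. On at least half of the cube, $\Psi$ is at most twice its average. By cube concentration, except with probability $2e^{-c\#\mathcal E}$, some $\chi$ in this set agrees with $\theta$ on at least 99% of $\mathcal E$.

For any adapted $v$, we have $\sum|U_{ij}|\ge\sum\chi_{ij}U_{ij}$. The vectors $a^0_{L'}$ contribute at least $-\Psi(\chi)$ to the right side. A selected leaf $L$, with centre $L'$ and pair $e$, contributes
$$\frac{x_L}{\xi WR}\,\theta_e\sum_i\chi_{i,\psi(L)}v_{iL'}.$$
The rows of $\chi$ outside $\psi(\Lambda)$ vanish. So this contribution is at least $0.9\nu/(WR)$ if $\chi_e=\theta_e$, and at least $-4.2\nu/(WR)$ otherwise. The selected leaves together contribute at least $\nu\,\#\mathcal E/(2WR)\ge\rho^3/64$. ∎

## 5. Proof of Theorem B

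Let $S$ be as in Lemma 3, acting on $V_N$ by $Se_L=\sum_{L'}S_{L'L}e_{L'}$. By (S1), its norm on $V_N$ is $n^{O(1)}$. Put $T=\mathrm{Id}+\epsilon S$. All diagonal entries of $T$ equal 1, and $\|T\|\le2$ for large $n$.

Suppose the identity on $V_n$ factors through $T$ with constant $1+\eta_n=1+\epsilon^2$. After rescaling, there are contractions $E,F$ with $FTE=(1+\epsilon^2)^{-1}\mathrm{Id}$. Then $\|FE-\mathrm{Id}\|$ is negligible, so Lemma 2 applies.

Round each $x_L$ towards zero to a multiple of $1/W$. The conclusions of Lemma 2 persist, except that the sum in (4) is now $O(1/R)$. Let $v_{iL}$ be the coefficient of $e_i$ in $Fe_L$, for $i\in\mathcal J$. Then $\sum_i|v_{iL}|\le1$. Define $\zeta$ and $U$ by (14).

*The quantities $\zeta$ and $U$ are small.* By Khintchine's inequality, $\zeta\le C\max\{\|Sy\|_1:y_L=\pm x_L\}$. Apply (S1) to the part of $y$ outside $\mathcal G_{s_2}$. By (5), the part of $y$ in $\mathcal G_{s_2}\cap\mathcal R_k$ inside a box $K'\in\mathcal R_{k-\mathbf g}$ has sup norm at most $4^{-g}2^{O(s_2)}\mu(K')$. Apply (S2) to it, and sum over boxes and levels:
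$$\zeta\le n^{O(1)}\big(2^{-s_2/2}+2^{O(s_2)}R^{-1/2}\big)\le2^{-s_2/3}.$$

Let $U'_{ij}$ be the coefficient of $e_i$ in $FSEh_j$. Then $\sum|U_{ij}-U'_{ij}|\le n^{O(1)}/R$. The vector $FEh_j=(1+\epsilon^2)^{-1}h_j-\epsilon FSEh_j$ has norm at most $4^{-n}$. That norm dominates the $\ell_1$ norm of its coefficients with respect to $(e_i)_{i\in\mathcal J}$. Hence
$$\sum_{i\ne j}|U'_{ij}|\le|U'_{jj}|+\epsilon4^{-n}.$$
Also $\sum_j|U_{jj}|\le\sum_{L'}\|a_{L'}\|_\infty\le\zeta$. Therefore
$$\sum_{i,j}|U_{ij}|\le2\zeta+\epsilon+n^{O(1)}/R\le3\cdot2^{-s_2/3}.\tag{15}$$

*There is a configuration to which $v$ is adapted.* By (4), $\sum_Lv_{\psi(L),L}x_L\ge1-o(1)$. Also $\sum_L|x_L|\le N+1$. Call $\sum|x_L|$ over a set of rectangles its *mass*, and put $\nu_0=1/(4N+4)$. The $L\in\mathcal G_{s_1}$ with $v_{\psi(L),L}x_L>0$ and $|v_{\psi(L),L}|\ge\nu_0$ then have mass at least $1/4$. We thin this set three times.

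1. Form $\mathcal I\subset\mathcal J$ by including each label independently with probability $\nu_0/20$. Keep $L$ if $\psi(L)\in\mathcal I$ and $\sum_{i\in\mathcal I\setminus\{\psi(L)\}}|v_{iL}|\le\nu_0/10$. By Markov's inequality, each $L$ is kept with probability at least $\nu_0/40$. Fix an $\mathcal I$ that keeps mass at least $\nu_0/160$.

2. By pigeonholing, keep mass $n^{-O(1)}$ on which the following are constant: the levels $k,l$ of Lemma 2, the sign of $x_L$, a range $[\xi,2\xi]$ for $|x_L|$, and a range $[\nu,2\nu]$ for $|v_{\psi(L),L}|$. Here $(k,l,\xi)$ is a type and $\nu\ge\nu_0\ge\rho$. Replacing $(E,F)$ by $(-E,-F)$ if necessary, we may assume the sign is positive.

3. Delete the contents of every $K\in\mathcal R_l$ in which the remaining mass is less than $2^{-s_1}\mu(K)$. This loses mass at most $2^{-s_1}$.

Let $\Lambda$ be what remains. Its mass is at least $n^{-O(1)}$, so (C1) holds. If $\Lambda_K$ is nonempty, then by (5)
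$$2\xi\,\#\Lambda_K\ge2^{-s_1}\mu(K)\ge2^{-O(s_1)}\xi\,2^{|k-l|}.$$
By (6), each label occurs at most $4^{-g}\mu(K)/\xi\le4^{-g}2^{s_1+1}\#\Lambda_K$ times in $\Lambda_K$. Since $s_1\ll\log(1/\rho)$, (C2) holds. By construction, $v$ is adapted to this configuration.

Now (S3) and (15) give $\rho^3\le C\sqrt n\,2^{-s_2/3}$. This is false for large $n$, because $\log(1/\rho)\ll s_2$ and $\log n\ll s_2$. So no $N\le\sigma n$ has the factorization property when $n$ is large. Since $\sigma<2$ was arbitrary, Theorem B follows. ∎
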